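\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[$L^2$-boundedness and rectifiability: a short proof]
{A short proof that $L^2$-boundedness implies rectifiability
for a family of singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a planar Borel set of finite length. Chunaev proved that $E$ is
rectifiable if the singular integral with kernel
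$(\Re z)^{2N-1}/|z|^{2N}+t\,(\Re z)^{2n-1}/|z|^{2n}$ is bounded on
$L^2(\HH\lfloor E)$ and $t$ lies outside an explicit interval. His proof
rests on L\'eger's stopping time construction, as adapted by Chousionis,
Mateu, Prat and Tolsa. We give a short self-contained proof, for a larger set
of $t$. The sign of the permutations is decided by the convexity of a
function of one variable, and the stopping time construction is replaced by a
greedy selection among random points of $E$. The planar David--L\'eger
theorem is not used, and follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

We write $\HH$ for length (one-dimensional Hausdorff measure) in $\mathbb{C}$
and $B(a,r)=\{z:|z-a|<r\}$. Lipschitz graphs may be taken over any line. A
Borel set $E$ of finite length is \emph{rectifiable} if countably many
Lipschitz graphs cover almost all of it, and \emph{purely unrectifiable} if
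$\HH(E\cap\Gamma)=0$ for every Lipschitz graph $\Gamma$. For a kernel $K$ put
$$
T_{K,\varepsilon}f(a):=\int_{E\setminus B(a,\varepsilon)}K(a-z)f(z)\,d\HH(z).
$$
We call $T_K$ \emph{bounded on $L^2(\HH\lfloor E)$} when the norms of these
operators have a bound independent of $\varepsilon>0$.

The usual way from boundedness to geometry is the curvature method of
Melnikov and Verdera \cite{M,MV}; see also \cite{MMV}. The \emph{Menger
curvature} of a triangle is the reciprocal of its circumradius:
\begin{equation}\label{curv}
c(z_1,z_2,z_3)
=\frac{4\operatorname{area}(z_1,z_2,z_3)}{|z_1-z_2||z_2-z_3||z_3-z_1|}
=\frac{2\sin(\text{angle at }z_2)}{|z_1-z_3|}.
\end{equation}
The basic result about it is due to David and L\'eger. In all the theorems
below, $E\subset\mathbb{C}$ is a Borel set with $0<\HH(E)<\infty$.

\begin{theoremA}[\cite{L}]\label{thA}
If $c^2$ is integrable with respect to $(\HH\lfloor E)^3$, then $E$ is
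rectifiable.
\end{theoremA}

Tolsa \cite{T} found a different proof, and Hahlomaa \cite{Ha} extended
David's unpublished argument to metric spaces. Each of these proofs takes a
long paper.

For a real odd kernel $K$ the role of $c^2$ is played by the
\emph{permutations}
\begin{align*}
p_K(z_1,z_2,z_3):={}&K(z_1-z_2)K(z_1-z_3)+K(z_2-z_1)K(z_2-z_3)\\
&+K(z_3-z_1)K(z_3-z_2).
\end{align*}
We set $c=p_K=0$ if two of the points coincide, and
$p_K(\mu):=\iiint p_K\,d\mu\,d\mu\,d\mu$. Chousionis, Mateu, Prat and Tolsa
showed that the kernels $\kappa_n(z):=(\Re z)^{2n-1}/|z|^{2n}$, $n\ge1$, have
non-negative permutations. They then reworked L\'eger's construction to allow
for the degeneracy of these permutations near the vertical direction.

\begin{theoremA}[\cite{CMPT}]\label{thB}
If $p_{\kappa_n}(\HH\lfloor E)<\infty$, or if $T_{\kappa_n}$ is bounded on
$L^2(\HH\lfloor E)$, then $E$ is rectifiable.
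\end{theoremA}

Chunaev studied the combinations
$$
K_t:=\kappa_N+t\,\kappa_n,\qquad N>n\ge1\text{ integers},\quad t\in\mathbb{R}.
$$
To state his result, put
\begin{align*}
t_1&=-\tfrac12\Big(3+\sqrt{9-4\tfrac Nn}\Big),
&t_2&=2-\tfrac Nn&&\text{if }N\le 2n,\\
t_1&=-\tfrac12\Big(3+t_2+\sqrt{(3+t_2)^2-4\tfrac Nn}\Big),
&t_2&=\big(\tfrac Nn-2\big)\sqrt{N-2n}&&\text{if }N\ge 2n.
\end{align*}

\begin{theoremA}[{\cite[Theorems 1 and 2]{Ch}}]\label{thC}
Let $t=0$ or $t\notin(t_1,t_2)$. Then $p_{K_t}\ge0$, and for $N=2n$ no other
$t$ has this property. If $p_{K_t}(\HH\lfloor E)<\infty$, or if $T_{K_t}$ is
bounded on $L^2(\HH\lfloor E)$, then $E$ is rectifiable.
\end{theoremA}

The proof in \cite{Ch} compares $p_{K_t}$ with $p_{\kappa_n}$ by
trigonometric estimates and appeals to Theorem~\ref{thB}. For $t=t_1,t_2$ it
goes through the construction of \cite{L,CMPT} once more. Later Chunaev,
Mateu and Tolsa \cite{CMT1,CMT2} obtained the conclusion about $T_{K_t}$ for
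$(n,N)=(1,2)$ and some $t\in(-2,0)$, by reduction to Theorem~\ref{thA}.

Here we prove Theorem~\ref{thC} directly, without using any of these results.
From geometric measure theory we need only the classical bounds for the upper
density of a set of finite length.

\section{Main results}

Put $t_+:=\max\{0,\frac{N+1}{n}-3\}$ and
$$
\Omega:=\big(-\infty,-\tfrac Nn\big]\cup\{0\}\cup[t_+,\infty).
$$

\begin{theorem}\label{th1}
If $t\in\Omega$, then $p_{K_t}\ge0$ on $\mathbb{C}^3$. If $-N/n<t<0$, then
$p_{K_t}$ takes negative values.
\end{theorem}

\begin{theorem}\label{th2}
Let $t\in\Omega$. If $p_{K_t}(\HH\lfloor E)<\infty$, or if $T_{K_t}$ is
bounded on $L^2(\HH\lfloor E)$, then $E$ is rectifiable.
\end{theorem}

\begin{remark}
These two theorems contain Theorem~\ref{thC}, end points included. If
$N\le2n$, then $t_1\le-2\le-N/n$ and $t_2\ge0=t_+$. If $N\ge2n$, then
$t_2\ge N/n-2\ge t_+$, and therefore
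$$
t_1\le-\tfrac12\Big(1+\tfrac Nn+\sqrt{\big(1+\tfrac Nn\big)^2-4\tfrac Nn}\Big)
=-\tfrac Nn .
$$
For all $N<3n$, and so for $N=2n$, we have
$\Omega=\mathbb{R}\setminus(-N/n,0)$ and Theorem~\ref{th1} is sharp. That
$-N/n$ is the true negative end point was suggested in \cite[Remark 1]{Ch} on
numerical grounds.
\end{remark}

\begin{remark}
The proof has two parts. First, the ratio $p_K/c^2$ is a positive multiple of
a second divided difference of $1/|K(1+is)|$ (Lemma~\ref{identity}). Second,
rectifiability follows from control of the curvature in a single cone of
directions, however thin (Proposition~\ref{cone}). Thus the degenerate
directions never have to be examined, and the end points need no separate
treatment. We are not aware of earlier appearances of these two statements or
of the random chain that proves the second.

Several ideas are borrowed. Permutations were compared with curvature away
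from bad directions in \cite{CMPT}. Refining a polygon at a cost quadratic in
its bending is the idea of Jones \cite{J}. It was used with curvature by
David and in \cite{Ha}, which is the closest precedent for our construction.
The two penalties in \eqref{V} stand for L\'eger's stopping conditions of low
density and large angle. The order $\prec$ is a familiar device (see, for
example, \cite{ACP}), and the count of empty rectangles in Lemma~\ref{chain}
is the one used for randomized incremental algorithms \cite{CS}.
\end{remark}

\section{Auxiliary results}

Let $g:\mathbb{R}\to(0,\infty)$ be a $C^2$ function with $g(s)/|s|\to\infty$
as $|s|\to\infty$, and let
\begin{equation}\label{K}
K(x+iy):=\frac{1}{x\,g(y/x)}\quad(x\ne0),\qquad K(iy):=0 .
\end{equation}
This kernel is odd and continuous on $\mathbb{C}\setminus\{0\}$, and
$|K(z)|\le C/|z|$ by homogeneity. Recall the second divided difference and
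its Hermite--Genocchi representation:
\begin{equation}\label{HG}
\begin{split}
g[s_1,s_2,s_3]&:=\sum_{j=1}^3\frac{g(s_j)}{\prod_{k\ne j}(s_j-s_k)}\\
&\phantom{:}=\int_0^1\!\!\int_0^{1-u}g''\big(us_1+vs_2+(1-u-v)s_3\big)\,dv\,du .
\end{split}
\end{equation}
The integral extends it continuously to $\mathbb{R}^3$.

\begin{lemma}\label{identity}
If the sides of a non-degenerate triangle have finite slopes $s_1,s_2,s_3$,
then at its vertices
\begin{equation}\label{id}
p_K=\frac{c^2}{4}\;g[s_1,s_2,s_3]\prod_{j=1}^3\frac{1+s_j^2}{g(s_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Orient the sides $u_j=x_j(1+is_j)$ so that $u_1+u_2+u_3=0$. Then
$\sum x_j=\sum x_js_j=0$, whence
$(x_1,x_2,x_3)=\lambda(s_2-s_3,\,s_3-s_1,\,s_1-s_2)$ with $\lambda\ne0$. In
particular $-x_2x_3=\lambda^2(s_1-s_2)(s_1-s_3)$, and cyclically. Therefore
$$
p_K=-\sum_{j<k}K(u_j)K(u_k)=\frac{g[s_1,s_2,s_3]}{\lambda^2\prod g(s_j)} .
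$$
Twice the area is $|x_1x_2(s_1-s_2)|=|x_1x_2x_3/\lambda|$, so \eqref{curv}
gives $\lambda^{-2}=\frac14c^2\prod(1+s_j^2)$.
\end{proof}

For a non-empty bounded open interval $I$ we consider the double cone
$$
X_I:=\{x+iy:\ x\ne0,\ y/x\in I\}.
$$

\begin{lemma}\label{lower}
If $g$ is convex, then $p_K\ge0$ on $\mathbb{C}^3$, and there are $I$ and
$\gamma>0$ such that
$$
p_K(a,z,w)\ge\gamma\,c(a,z,w)^2\qquad\text{whenever }z,w\in a+X_I .
$$
\end{lemma}

\begin{proof}
By continuity it suffices to consider triangles as in Lemma~\ref{identity}.
For these, $p_K\ge0$ by \eqref{HG} and \eqref{id}. Since $g$ is not affine,
$g''>0$ on the closure of some $I$. The coefficient of $c^2$ in \eqref{id} is
then continuous and positive on $\bar I\times\bar I\times\mathbb{R}$. For
$s_1,s_2\in\bar I$, Newton's interpolation formula gives
$$
g(s_3)=g[s_1,s_2,s_3]\,(s_3-s_1)(s_3-s_2)+O(1+|s_3|).
$$
As $g$ grows faster than linearly, $g[s_1,s_2,s_3](1+s_3^2)/g(s_3)\to1$ when
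$|s_3|\to\infty$, uniformly in $s_1,s_2$. So the coefficient has a positive
lower bound.
\end{proof}

\begin{lemma}\label{convex}
If $t\in\Omega$, then $K_t$ or $-K_t$ has the form \eqref{K} with $g$ convex.
\end{lemma}

\begin{proof}
Put $q=1+s^2$ and $k=N-n$. Then $K_t(x+isx)=(1+tq^k)/(xq^N)$, and $1+tq^k$
does not vanish for $q\ge1$. So we take
$$
g(s)=G(q):=\frac{q^N}{|1+tq^k|}\ge\frac{1+s^2}{1+|t|}.
$$
The function $h:=qG'/G=n+k/(1+tq^k)$ satisfies $q\,dh/dq=(h-n)(h-N)$. Since
$g''=2G'+4(q-1)G''$, we obtain
\begin{equation}\label{g2}
\frac{q^2g''}{2g}=qh+2(q-1)Q,\qquad Q:=h(h-1)+(h-n)(h-N).
\end{equation}
If $t=0$, then $h=N$ and \eqref{g2} is positive.

If $t\le-N/n$, then $1+tq^k\le-k/n$, so $0\le h<n$. It is enough to see that
$Q\ge0$. This is clear for $h\ge1$, and for $h<1$ we have
$(n-h)(N-h)\ge1-h\ge h(1-h)$.

If $t>0$ and $nt\ge N+1-3n$, then $0<h-n<k/(tq^k)$, and
$$
Q=n(n-1)+(h-n)(2h+n-1-N)\ge-(h-n)\,nt\ge-nk/q^k .
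$$
Thus \eqref{g2} is at least $n\big(q-2k(q-1)/q^k\big)$. This is non-negative,
because $q^k=e^{k\log q}\ge2k\log q\ge2k(q-1)/q$.
\end{proof}

We turn to two classical facts about a Borel set $E$ of finite length. The
first is the upper density theorem \cite[Theorem 6.2]{Ma}:
\begin{equation}\label{density}
1\le\limsup_{r\to0}\frac{\HH(E\cap B(a,r))}{r}\le2
\qquad\text{for almost all }a\in E.
\end{equation}
For each integer $k\ge1$, take the points $a\in E$ where this ratio is at
most $3$ for all $r\le1/k$, and cut that set into pieces of diameter less
than $1/k$. In this way almost all of $E$ is covered by countably many Borel
sets $F\subset E$ for which $\mu=\HH\lfloor F$ satisfies
\begin{equation}\label{growth}
\mu(B(a,r))\le3r,\qquad a\in F,\quad r>0.
\end{equation}
Summation over dyadic annuli then gives
\begin{equation}\label{tail}
\int_{|z-a|\ge r}\frac{d\mu(z)}{|z-a|^{j}}\le\frac{C}{r^{j-1}},
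\qquad a\in F,\quad j=2,3.
\end{equation}

The second is a weak form of Besicovitch's theorem on conical densities. For
completeness we recall its standard proof (compare \cite[Chapter 15]{Ma}). Let
$$
Y_\theta(a,r):=\{z:\ |\Im(z-a)|<\theta|\Re(z-a)|<\theta r\}.
$$

\begin{lemma}[Besicovitch]\label{besic}
Let $F$ be purely unrectifiable, $0<\HH(F)<\infty$, $\mu=\HH\lfloor F$ and
$0<\theta\le1$. Then $\mu(Y_\theta(a,r))>\theta r/100$ for some $a\in F$ and
$r>0$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{density} there is a disc $B$, of radius $\rho$, with
$\mu(B)\ge\rho/2$. Put $A=F\cap B$ and $A_a=A\cap Y_{\theta/4}(a,\infty)$.
The points $a\in A$ with $A_a=\varnothing$ lie on a Lipschitz graph over the
imaginary axis, so they form a null set. For any other $a\in A$ let
$h=\sup_{z\in A_a}|\Re(z-a)|\in(0,2\rho]$, and pick $a'\in A_a$ with
$|\Re(a'-a)|>3h/4$.

Let $z\in A$ lie in the strip $|\Im(z-a)|<\theta h/4$. Then
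$|\Re(z-a)|\le h$ by the definition of $h$. If $|\Re(z-a)|\ge h/4$, then
$z\in Y_\theta(a,2h)$. Otherwise $h/2<|\Re(z-a')|<2h$ and
$|\Im(z-a')|<\theta h/2$, so $z\in Y_\theta(a',2h)$. Hence the part of $A$ in
the strip has measure at most $4\theta h/100$, which is $8/100$ of the width
of the strip.

These open strips cover almost all of $A$ and lie in a strip of width
$3\rho$. Every compact subset of their union is covered by finitely many of
them with overlap at most two. Thus
$\mu(B)\le\frac{8}{100}\cdot6\rho<\rho/2$, a contradiction.
\end{proof}

\section{An example}\label{example}

Let $-N/n<t<0$. We use the triangles of \cite[Example 1]{Ch}, with vertices
$0$ and $\pm x+i$, $x>0$. Put $P(\xi)=\xi^N+t\xi^n$ and $\xi=x^2/(1+x^2)$.
Then $K_t(\pm x+i)=\pm P(\xi)/x$ and $K_t(2x)=P(1)/(2x)$, so
$$
p_{K_t}(0,\,x+i,\,-x+i)=x^{-2}P(\xi)\big(P(1)-P(\xi)\big).
$$
We have $P(\xi)<0$ for small $\xi>0$, and $P'(1)=N+tn>0$. Hence the minimum
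of $P$ on $[0,1]$ is smaller than both $P(0)=0$ and $P(1)$. At a point
$\xi\in(0,1)$ where it is attained, the permutations are negative.

\section{Proof of Theorems 1 and 2}

Since $p_{-K}=p_K$, Theorem~\ref{th1} follows from Lemmas~\ref{lower}
and~\ref{convex} and Section~\ref{example}.

In Theorem~\ref{th2}, the second hypothesis reduces to the first by the
computation of Melnikov and Verdera \cite{MV}, which we recall. Let $K=K_t$,
let $F\subset E$ satisfy \eqref{growth} and let $\mu=\HH\lfloor F$. Then
$$
\int|T_{K,\varepsilon}\chi_F|^2\,d\mu
=\iiint_{|z-a|\ge\varepsilon,\ |w-a|\ge\varepsilon}
K(a-z)K(a-w)\,d\mu(w)\,d\mu(z)\,d\mu(a).
$$
Where $|z-w|<\varepsilon$ we have $|z-a|\le2|w-a|$, so the integrand is
$O(|z-a|^{-2})$. By \eqref{growth} and \eqref{tail} this part is $O(\mu(F))$,
uniformly in $\varepsilon$. By symmetry, the rest is one third of the
integral of $p_K\ge0$ over the triples with all distances at least
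$\varepsilon$. If $T_K$ is bounded, monotone convergence gives
$p_K(\mu)<\infty$. This is enough, since countably many such $F$ cover almost
all of $E$.

By Lemmas~\ref{lower} and~\ref{convex} and Fubini's theorem,
Theorem~\ref{th2} is now a consequence of the following statement.

\begin{proposition}\label{cone}
Let $E\subset\mathbb{C}$ be a Borel set of finite length and $I$ a non-empty
bounded open interval. If
\begin{equation}\label{hyp}
\iint_{z,w\in E\cap(a+X_I)}c(a,z,w)^2\,d\HH(z)\,d\HH(w)<\infty
\end{equation}
for almost all $a\in E$, then $E$ is rectifiable.
\end{proposition}

The proof occupies the remainder of this section. An invertible real-linear
map changes $\HH$ and $c$ by bounded factors, by \eqref{curv}. It also
preserves rectifiability, since a set lies on a Lipschitz graph exactly when
the directions of its chords avoid an open arc. So we may assume that
$I=(-1,1)$.

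Suppose that $E$ is not rectifiable, and let $\eta>0$. If we remove from $E$
a countable union of Lipschitz graphs that captures as much length as
possible, a purely unrectifiable set of positive length is left. For almost
all $a$, the part of \eqref{hyp} with $z,w\in B(a,r)$ tends to $0$ with $r$.
So for some $r$ it is at most $\eta$ on a subset of positive length of the
set that is left. Passing to a piece of diameter less than $r$, and then to a
further subset, we find a purely unrectifiable Borel set $F$ of positive
length such that $\mu=\HH\lfloor F$ satisfies \eqref{growth} and
\begin{equation}\label{small}
\iint_{z,w\in a+X_I}c(a,z,w)^2\,d\mu(z)\,d\mu(w)\le\eta
\qquad\text{for all }a\in F.
\end{equation}
We show that this is impossible for small $\eta$. From now on $C$ denotes
absolute constants.

Write $a\prec b$ if $|\Im(b-a)|<\Re(b-a)$. This is a strict partial order,
and every chain lies on the graph of a $1$-Lipschitz function. For $a\prec b$
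let $s(a,b)$ be the slope of the segment $ab$, and put
$$
\ell(a,b):=\Re(b-a),\qquad R(a,b):=\{z:a\prec z\prec b\},\qquad
m(a,b):=\mu(R(a,b)).
$$
The set $R(a,b)$ is an open rectangle with diagonal $ab$, and
$|b-a|\le\sqrt2\,\ell(a,b)$. By \eqref{growth}, $m(a,b)\le5\ell(a,b)$ for
$a\in F$.

Incomparable points create curvature. Namely, let $a\prec z$, $a\prec b$ and
$|s(a,b)|\le\frac12$, and let $w\ne z$ be incomparable with $z$. Then
\begin{equation}\label{angle}
1\le5|w-a|^2c(a,z,w)^2+5|b-z|^2c(a,z,b)^2 .
\end{equation}
Indeed, the lines $zw$ and $ab$ make an angle of at least
$\frac\pi4-\arctan\frac12=\arctan\frac13$. So by \eqref{curv}
$$
\tfrac1{\sqrt{10}}\le\sin\angle(zw,az)+\sin\angle(az,ab)
=\tfrac12|w-a|\,c(a,z,w)+\tfrac12|b-z|\,c(a,z,b),
$$
and \eqref{angle} follows by squaring. The case $b=z$ is allowed.

Fix $\theta=10^{-5}$ and define the \emph{value} of a pair $a\prec b$ by
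\begin{equation}\label{V}
V(a,b):=m(a,b)-\theta^2\ell(a,b)-20\,s(a,b)^2\ell(a,b).
\end{equation}
Let $V^+=\max\{V,0\}$. The value lost when $z$ is inserted between $a$ and
$b$ is
$$
\Delta(a,z,b):=\big(V^+(a,b)-V^+(a,z)-V^+(z,b)\big)^+,\qquad a\prec z\prec b.
$$
For other triples we put $\Delta=0$. Note that $\Delta=0$ if $m(a,b)=0$; we
read $0/0$ as $0$.

\begin{lemma}\label{loss}
For every $a\in F$,
$$
\iint_{a\prec z\prec b}\frac{\Delta(a,z,b)}{m(a,b)^3}\,d\mu(z)\,d\mu(b)\le C\eta .
$$
\end{lemma}

\begin{proof}
Write $\ell,s,m$ for the quantities attached to $(a,b)$, and use the indices
$1$ and $2$ for $(a,z)$ and $(z,b)$. Only pairs with $V(a,b)>0$ contribute.
For these $m>\theta^2\ell$, and $|s|<\frac12$ because $m\le5\ell$. Since
$\ell=\ell_1+\ell_2$ and $s\ell=s_1\ell_1+s_2\ell_2$,
$$
V(a,b)-V(a,z)-V(z,b)=(m-m_1-m_2)+20\,\frac{\ell_1\ell_2}{\ell}(s_1-s_2)^2 .
$$
This quantity is non-negative, so it bounds $\Delta(a,z,b)$ from above. The
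first term is the measure of the set of $w\in R(a,b)$ incomparable with $z$.
Integrating \eqref{angle} over that set, we get
$$
m-m_1-m_2\le5\int_{R(a,b)}|w-a|^2c(a,z,w)^2\,d\mu(w)+50\,\ell^3c(a,z,b)^2 .
$$
As $|s_1|,|s_2|<1$, we have
$|s_1-s_2|\le2\sin\angle(az,zb)=|b-a|\,c(a,z,b)$. So the second term is at
most $10\,\ell^3c(a,z,b)^2$. Altogether,
$$
\frac{\Delta(a,z,b)}{m^3}\le C\,c(a,z,b)^2
+C\int_{R(a,b)}\frac{|w-a|^2}{|b-a|^3}\,c(a,z,w)^2\,d\mu(w).
$$
Now integrate in $z$ and $b$. The first term gives at most $C\eta$ by
\eqref{small}. In the second, integrate in $b$ first. Since $w\in R(a,b)$
forces $|b-a|\ge|w-a|$, the integral of the fraction is at most $C$ by
\eqref{tail}, and \eqref{small} applies again.
\end{proof}

The next lemma is the main step. Repeated insertion of random points destroys
all the value, because $F$ is purely unrectifiable, while Lemma~\ref{loss}
shows that little is lost on the way.

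\begin{lemma}\label{chain}
Let $z_0\in F$, $r>0$ and $D=\{b:\ z_0\prec b,\ \ell(z_0,b)<r\}$. Then
$$
\int_DV^+(z_0,b)\,d\mu(b)\le C\eta r^2 .
$$
\end{lemma}

\begin{proof}
Let $M=\mu(D)\le5r$; we may assume that $M>0$. Take independent random points
$z_1,z_2,\dots$ with law $\nu=M^{-1}\mu\lfloor D$. We build chains
$\mathcal{C}_1\subset\mathcal{C}_2\subset\cdots$, starting from
$\mathcal{C}_1=\{z_0,z_1\}$. Call a pair $a\prec b$ of consecutive points of
a chain a \emph{link}. If $z_{k+1}\in R(a,b)$ for a link $(a,b)$ of
$\mathcal{C}_k$, let $\mathcal{C}_{k+1}=\mathcal{C}_k\cup\{z_{k+1}\}$.
Otherwise let $\mathcal{C}_{k+1}=\mathcal{C}_k$. The rectangles of the links
of $\mathcal{C}_k$ are disjoint subsets of $D$, so
$$
W_k:=\sum_{\text{links }(a,b)\text{ of }\mathcal{C}_k}V^+(a,b)
\quad\text{satisfies}\quad 0\le W_k\le M .
$$

The union of these rectangles decreases with $k$, and at step $k$ it does not
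contain $z_k$. So if $(z_i,z_j)$ is a link of $\mathcal{C}_k$, then $j\ge1$
and
\begin{equation}\label{empty}
R(z_i,z_j)\text{ contains none of the points }z_1,\dots,z_k .
\end{equation}
Put $x(a,b)=m(a,b)/M$. Given $z_i\prec z_j$, the event \eqref{empty} has
probability $(1-x(z_i,z_j))^{k-1}$ if $i=0$, and $(1-x(z_i,z_j))^{k-2}$ if
$i\ge1$. There are $k$ pairs $(i,j)$ of the first kind and $k(k-1)$ of the
second.

We first show that $\EE W_k\to0$. Let $m_k$ be the largest $m(a,b)$ over the
links of $\mathcal{C}_k$. This sequence is non-increasing, and
$\mathbb{P}(m_k>\lambda M)\le k^2(1-\lambda)^{k-2}$ for $0<\lambda<1$. Hence
$m_k\to0$ almost surely. The chain $\bigcup_k\mathcal{C}_k$ lies on a closed
Lipschitz graph $\Gamma$, and $\mu(\Gamma)=0$. For $\rho>0$, at most $r/\rho$
links of $\mathcal{C}_k$ have $\ell>\rho$, and the rectangles of the others
lie within distance $2\rho$ of $\Gamma$. Thus
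$$
W_k\le\frac r\rho\,m_k+\mu\{z:\operatorname{dist}(z,\Gamma)\le2\rho\}.
$$
Letting $k\to\infty$ and then $\rho\to0$, we see that $W_k\to0$ almost
surely. So $\EE W_k\to0$ by bounded convergence.

On the other hand, $W_k-W_{k+1}$ is at most the sum of
$\Delta(z_i,z_{k+1},z_j)$ over the pairs $z_i\prec z_j$, $i,j\le k$, that
satisfy \eqref{empty}. By independence,
\begin{align*}
\EE(W_k-W_{k+1})\le{}&\iint k\,(1-x(z_0,b))^{k-1}\Delta(z_0,z,b)\,d\nu(z)\,d\nu(b)\\
&+\iiint k(k-1)(1-x(a,b))^{k-2}\Delta(a,z,b)\,d\nu(z)\,d\nu(b)\,d\nu(a),
\end{align*}
where the last term is absent for $k=1$. For $0<x\le1$ we have
$$
\sum_{k\ge1}k(1-x)^{k-1}=x^{-2}\le x^{-3},\qquad
\sum_{k\ge2}k(k-1)(1-x)^{k-2}=2x^{-3}.
$$
Summing over $k$ and using Lemma~\ref{loss}, we obtain
$$
\frac1M\int_DV^+(z_0,b)\,d\mu(b)=\EE W_1
\le3M\sup_{a\in F}\iint\frac{\Delta(a,z,b)}{m(a,b)^3}\,d\mu(z)\,d\mu(b)
\le CM\eta .
$$
Since $M\le5r$, the lemma follows.
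\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{cone}]
Take $a$ and $r$ from Lemma~\ref{besic}. The conditions \eqref{growth} and
\eqref{small} also hold for $-F$. So we may assume that the right half $S$ of
$Y_\theta(a,r)$ has
$$
\mu(S)\ge\theta r/200=500\,\theta^2r .
$$
If $z,w\in S$ are distinct and incomparable, then \eqref{angle} with $b=z$
gives $1\le10r^2c(a,z,w)^2$. By \eqref{small}, such pairs have
$\mu\times\mu$ measure at most $10\eta r^2$. Hence
$$
\int_Sm(a,b)\,d\mu(b)\ge(\mu\times\mu)\{(z,b)\in S^2:z\prec b\}
\ge\tfrac12\mu(S)^2-5\eta r^2 .
$$
For $b\in S$ we have $V(a,b)\ge m(a,b)-21\theta^2r\ge m(a,b)-\frac14\mu(S)$.
Now Lemma~\ref{chain} with $z_0=a$ yields
$$
C\eta r^2\ge\int_SV(a,b)\,d\mu(b)\ge\tfrac14\mu(S)^2-5\eta r^2
\ge\big((\theta/400)^2-5\eta\big)r^2 .
$$
This is false if $\eta$ is small enough. Proposition~\ref{cone} is proved,
and with it Theorem~\ref{th2}.
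\end{proof}

\section{Concluding remarks}

The special form of $K_t$ entered the proof of Theorem~\ref{th2} only through
Lemma~\ref{convex}. That theorem therefore holds for every kernel \eqref{K}
with $g$ convex. The choice $g(s)=(1+s^2)^n$ gives Theorem~\ref{thB}, and
Theorem~\ref{thA} is contained in Proposition~\ref{cone}.

Any three distinct numbers are the slopes of the sides of a triangle. So by
Lemma~\ref{identity} the convexity of $g$ is also necessary for $p_K\ge0$.
For the values $0<t<t_+$, which Theorem~\ref{th1} leaves out, the
permutations are thus non-negative exactly when \eqref{g2} is non-negative
for all $q\ge1$. In particular, the conclusion of Theorem~\ref{th2} holds for
every real $t$ such that $p_{K_t}\ge0$.

We have worked only in the plane and with non-negative permutations. The
vector-valued variant in $\mathbb{R}^d$ from the concluding section of
\cite{Ch}, and the sign-changing cases of \cite{CMT1,CMT2}, are not treated
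here.

\end{document}
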